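\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The $p$-Jordan property of the plane Cremona group]
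{A short proof of the $p$-Jordan property for the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Shramov that the Cremona
group of rank~$2$ in characteristic $p>0$ is $p$-Jordan, with exponent~$3$
and with a constant independent of the field and of~$p$. The proof needs
neither the Larsen--Pink theorem on finite linear groups nor the
classification of finite subgroups of $\PGL_2$ or $\PGL_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite group of birational transformations of the complex projective
plane is close to being abelian: by a theorem of J.-P.\,Serre
\cite[Theorem~5.3]{Serre}, it has a normal abelian subgroup of bounded
index. Serre's theorem also covers groups of order coprime to~$p$ in
characteristic $p>0$. For the remaining groups, the examples
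$\PGL_2(\FF_q)$ show that a bound must involve the order of a $p$-Sylow
subgroup $G_p\subset G$.

\begin{definition}[{\cite[Definition~1.6]{Hu}, cf.~\cite{BF}}]
A group is \emph{$p$-Jordan} if, for suitable constants $J$ and $e$, each of
its finite subgroups $G$ has a normal abelian subgroup $A$ with
$p\nmid |A|$ and $[G:A]\le J\cdot|G_p|^e$.
\end{definition}

M.\,Larsen and R.\,Pink deduced from their structure theory of finite linear
groups that $\GL_n$ has this property in characteristic $p$, with $e=3$ and
with $J$ depending only on $n$, see \cite[Theorem~0.4]{LP}. An effective
version of that theory is developed in~\cite{BD}. For the Cremona group,
Y.\,Chen and C.\,Shramov obtained the following result.

\begin{theorem}[{\cite[Theorem~1.6]{CS}}]\label{theorem:main}
There is an absolute constant $J$ with the following property. If $\Bbbk$ is
any field of any characteristic $p>0$, and $G\subset\Bir(\PP^2_{\Bbbk})$ is a
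finite group, then $G$ has a normal abelian subgroup $A$ with $p\nmid|A|$ and
$[G:A]\le J\cdot|G_p|^3$.
\end{theorem}

The Minimal Model Program reduces this to del Pezzo surfaces and conic
bundles. In \cite{CS} the former are treated by applying the Larsen--Pink
theorem to $\PGL_{55}$. The latter are treated by means of Dickson's list of
finite subgroups of $\PGL_2$ and Serre's normalizer lemma
\cite[Lemma~5.2]{Serre}. For odd $p$ there is a second proof \cite{CS-odd},
which gives the optimal constants. It is a longer case analysis, and it also
uses the classification of finite subgroups of~$\PGL_3$.

\medskip
Our aim is to prove Theorem~\ref{theorem:main} without the Larsen--Pink
theorem, the normalizer lemma, or either classification. We keep the
reduction to minimal surfaces. From the theory of finite groups we quote
only the classical theorems of Jordan and of Chermak and Delgado. The proof
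rests on three observations.

First, it is enough to find a \emph{subnormal} abelian subgroup. So one can
pass to normal subgroups freely, with no loss in the exponent.

Second, in the case of a conic bundle one may assume that the group preserves
a component $L\cong\PP^1$ of a fiber. If it has no non-trivial normal
$p$-subgroup, it is a central extension of its image in $\Aut(L)$. If it has
one, the fiberwise automorphisms are affine maps of the geometric generic
fiber. In both cases the abelian subgroup is found at once.

Third, the only other surface that requires work is $\PP^2$, and there the
exponent $3$ leaves room to spare: $\PGL_3(\FF_q)$ has about $q^8$ elements,
and its $p$-Sylow subgroup has~$q^3$. As a result, a rough count of unipotent
elements is sufficient, and one never has to identify the group.

\medskip
The paper is arranged as follows. Section~\ref{section:preliminaries}
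contains the quoted theorems and the reduction to subnormal subgroups.
Sections~\ref{section:line}, \ref{section:conic-bundles},
and~\ref{section:plane} deal with groups acting on $\PP^1$, on conic bundles,
and on $\PP^2$, respectively. Theorem~\ref{theorem:main} is deduced in
Section~\ref{section:Cremona}, and Section~\ref{section:conclusion} comments
on the limits of the method.

Several of our tools are borrowed, although we prove them in full. The count
in Lemma~\ref{lemma:line} goes back to F.\,Klein; in the form of the Hurwitz
formula it is used in \cite{VM} to recover Dickson's list.
Lemma~\ref{lemma:tame} relies on the usual description of inertia groups.
Passing to subgroups with fixed points or invariant fibers is a familiar
device in characteristic zero, cf.~\cite{PS}. The bound for orders of linear
operators in Lemma~\ref{lemma:wild} plays a similar role in
\cite[Lemma~8.5]{CS}, and the Chermak--Delgado theorem was applied to Cremona
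groups in \cite{PS}, \cite{Yasinsky}, and~\cite{CS-odd}.
Lemma~\ref{lemma:dimension} is a weak form of the inequality
\cite[Theorem~4.2]{LP}, which is the first step of the Larsen--Pink theory.
We prove it by the method of E.\,Hrushovski and F.\,Wagner \cite{HW}, using
the coarse dimension of~\cite{Hrushovski}. The idea of applying this
inequality to conjugacy classes and unipotent elements is also
from~\cite{LP}. What we have not seen elsewhere is the dichotomy of
Section~\ref{section:conic-bundles}, and the use of Lemma~\ref{lemma:count}
in place of all the later steps of~\cite{LP}.

\medskip
We call a finite group of order coprime to $p$ a \emph{$p'$-group}. In
Sections~\ref{section:preliminaries}--\ref{section:plane}, the field $\Bbbk$
is algebraically closed of characteristic $p>0$. A constant is
\emph{absolute} if it depends neither on $\Bbbk$ nor on~$p$.

\section{Preliminaries}\label{section:preliminaries}

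This section states the results that we quote, and introduces the quantity
that we are going to bound.

\medskip
\textbf{Group theory.}
A subgroup $A\subset G$ is \emph{subnormal} if there is a chain
$A=A_0\subset\ldots\subset A_r=G$ in which each term is normal in the next.
For a finite group $G$ put
$$
j(G)=\min_A\frac{[G:A]}{|G_p|^3},
$$
where $A$ runs over the subnormal abelian $p'$-subgroups of $G$. Taking $A$
trivial gives $j(G)\le |G|/|G_p|^3$. For a normal subgroup $N\subset G$ one
has
\begin{equation}\label{eq:normal}
j(G)\le [G:N]\cdot j(N).
\end{equation}

\begin{theorem}[{Chermak--Delgado, see \cite[Theorem~1.41]{Isaacs}}]
\label{theorem:CD}
A finite group with an abelian subgroup of index $n$ has a characteristic
abelian subgroup of index at most~$n^2$.
\end{theorem}

\begin{lemma}\label{lemma:subnormal}
Let $G$ be a finite group such that $j(H)\le c$ for all subgroups
$H\subset G$. Then $G$ has a characteristic abelian $p'$-subgroup of index at
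most~$c^3|G_p|^3$.
\end{lemma}

\begin{proof}
Let $O(G)$ be the largest normal $p'$-subgroup of $G$; it is characteristic.
If $N$ is normal in $G$, then so is $O(N)$, whence $O(N)\subset O(G)$. By
induction along a chain, $O(G)$ contains every subnormal $p'$-subgroup.
Hence $[G:O(G)]\le c|G_p|^3$. Since $j(O(G))\le c$, the $p'$-group $O(G)$ has
an abelian subgroup of index at most $c$. Apply Theorem~\ref{theorem:CD}
to~$O(G)$.
\end{proof}

A $p'$-subgroup of $\PGL_3(\Bbbk)\subset\GL_9(\Bbbk)$ embeds into
$\GL_9(\mathbb C)$, because representations of $p'$-groups lift to
characteristic zero \cite[\S15.5]{Serre-linear}. So the theorem of Jordan on
complex linear groups (see \cite[Theorem~36.13]{CR} or \cite{Muller}) takes
the following form.

\begin{theorem}[Jordan]\label{theorem:Jordan}
There is an absolute constant $J_0$ such that every $p'$-subgroup of
$\PGL_3(\Bbbk)$ has a normal abelian subgroup of index at most~$J_0$.
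\end{theorem}

\medskip
\textbf{Minimal models.}
By a \emph{conic bundle} we mean a smooth projective surface with a morphism
to $\PP^1$ whose fibers are isomorphic to plane conics, the generic fiber
being smooth. The next statement is classical. It combines equivariant
resolution of singularities of surfaces, the description of $G$-minimal
rational surfaces (\cite[Theorem~1G]{Iskovskikh},
\cite[Theorem~2.7]{Mori}), and the description of del Pezzo surfaces
\cite[Chapter~IV]{Manin}.

\begin{theorem}\label{theorem:MMP}
Every finite group $G\subset\Bir(\PP^2_{\Bbbk})$ acts faithfully by
automorphisms on a surface $S$ of one of the following kinds:
\begin{itemize}
\item[(i)] a conic bundle whose morphism to $\PP^1$ is $G$-equivariant;
\item[(ii)] $\PP^1\times\PP^1$;
\item[(iii)] a blow-up of $\PP^2$ at $r\le 8$ distinct points, which
contains at most $240$ $(-1)$-curves.
\end{itemize}
\end{theorem}

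\section{Projective line}\label{section:line}

In this section a count of fixed points gives all that we need to know about
finite subgroups of $\PGL_2(\Bbbk)$. By the Jordan normal form, a non-trivial
element of $\PGL_2(\Bbbk)$ fixes exactly one point of $\PP^1$ if its order is
$p$, and exactly two points otherwise.

\begin{lemma}\label{lemma:affine}
Let $B\subset\PGL_2(\Bbbk)$ be a finite group that fixes a point of $\PP^1$.
Then $B_p$ is normal and elementary abelian, and $B/B_p$ is cyclic. If $B_p$
is non-trivial, then it is its own centralizer in $B$, and $[B:B_p]<|B_p|$.
\end{lemma}

\begin{proof}
In a suitable coordinate $B$ consists of maps $z\mapsto az+b$, and $B_p$ is
its subgroup of translations. The quotient $B/B_p\subset\Bbbk^*$ acts on
$B_p\subset\Bbbk$ by multiplication, and this action is free away from zero.
\end{proof}

\begin{lemma}\label{lemma:line}
Every finite group $G\subset\PGL_2(\Bbbk)$ has a normal cyclic $p'$-subgroup
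of index at most $60|G_p|^3$.
\end{lemma}

\begin{proof}
Let $N=|G|>1$. Write the order of the stabilizer of a point $x$ as $q_xn_x$,
where $q_x$ is a power of $p$ and $p\nmid n_x$. Count the pairs $(g,x)$ with
$g\ne1$ and $g(x)=x$, taking a pair twice if $g$ has order $p$. This gives
$2(N-1)=\sum_x\big((q_xn_x-1)+(q_x-1)\big)$, or
\begin{equation}\label{eq:Klein}
2-\frac2N=\sum\left(1+\frac{q_x-2}{q_xn_x}\right),
\end{equation}
with one term for each orbit with non-trivial stabilizers. A term with
$q_x>1$ is at least~$1$. A term with $q_x=1$ equals $1-1/n_x\ge1/2$, and the
corresponding stabilizer is a cyclic $p'$-group.

Suppose that $p\nmid N$. Then there are two or three terms, and the numbers
$n_x$ are $(N,N)$, or $(2,2,N/2)$, or $(2,3,n)$ with $n\le 5$. In the first
two cases some stabilizer has index at most $2$. In the last case $N\le60$.

Suppose that $p\mid N$. Then exactly one term has $q_x>1$; put $q=q_x$ and
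$n=n_x$, so that $n<q$ by Lemma~\ref{lemma:affine}. There is at most one
other term $1-1/m$, and we put $m=1$ if there is none. Now \eqref{eq:Klein}
reads
$$
\frac2N=\frac1m-\frac{q-2}{qn}.
$$
If $q=2$, then a cyclic $p'$-subgroup of order $m$ has index $2$. If
$q\ge3$, then $m<qn/(q-2)\le3n$. Since the right hand side is a positive
integer multiple of $1/(qnm)$, we get $N\le2qnm<6q^3\le 6|G_p|^3$.
\end{proof}

\section{Conic bundles}\label{section:conic-bundles}

In this section we bound $j(G)$ for groups acting on conic bundles. There
are two cases, depending on whether a non-trivial normal $p$-subgroup is
present.

\begin{lemma}\label{lemma:tame}
Let a finite group $H$ act faithfully on a smooth irreducible surface $S$
over $\Bbbk$, preserving a curve $L\cong\PP^1$. If $H$ has no non-trivial
normal $p$-subgroup, then $j(H)\le60$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the action of $H$ on $L$. Since $L$ is projective,
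$I$ acts on the conormal line bundle of $L$ by scalars, that is, by a
character $\chi\colon I\to\Bbbk^*$. Scalars commute with the action of $H$,
so $\chi(hgh^{-1})=\chi(g)$ for $h\in H$ and $g\in I$. In particular,
$\ker\chi$ is normal in $H$.

Let $g\in\ker\chi$ have order coprime to $p$, and let $\mm$ be the maximal
ideal of the discrete valuation ring $\mathcal O_{S,L}$. Then $g$ is a
diagonalizable $\Bbbk$-linear operator on this ring. It acts trivially on
$\mm^r/\mm^{r+1}$ for $r=0,1$, and hence for all $r$. Every eigenvector has a
non-zero class in one of these quotients, so all eigenvalues equal $1$, and
$g=1$. Thus $\ker\chi$ is a $p$-group, and therefore trivial.

It follows that $I$ is a central $p'$-subgroup of $H$. Apply
Lemma~\ref{lemma:line} to $H/I\subset\Aut(L)$. The preimage in $H$ of the
resulting cyclic group is a normal $p'$-subgroup of index at most
$60|H_p|^3$. Being a central extension of a cyclic group, it is abelian.
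\end{proof}

\begin{lemma}\label{lemma:wild}
Let $H$ be a finite group with a normal subgroup $F$ such that $H/F$ is a
cyclic $p'$-group, and $F$ embeds into $\PGL_2$ over an algebraically closed
field of characteristic $p$. If $H$ has a non-trivial normal $p$-subgroup
$E$, then $j(H)\le1$.
\end{lemma}

\begin{proof}
We have $E\subset F$. The fixed point of a central element of order $p$ in
$E$ is the unique fixed point of $E$ on $\PP^1$, so it is fixed by $F$. Put
$q=|F_p|=|H_p|$. By Lemma~\ref{lemma:affine}, one has $|F|<q^2$, the group
$F_p\cong\FF_p^r$ is normal in $F$ and hence in $H$, and its centralizer $C$
in $H$ satisfies $C\cap F=F_p$. Thus $C/F_p$ is cyclic, and $C$ is abelian.
Write $C=F_p\times A$; then $A$ is a normal abelian $p'$-subgroup of $H$.

Let $h\in H$ map to a generator of $H/F$. By the Cayley--Hamilton theorem,
the linear operator induced by $h$ on $\FF_p^r$ generates an algebra with at
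most $p^r=q$ elements. Hence $h^d\in C$ for some $1\le d\le q$. Therefore
$[H:FA]=[H:FC]\le q$, and $[H:A]\le q|F|<q^3$.
\end{proof}

\begin{proposition}\label{proposition:conic-bundle}
If a finite group $G$ acts faithfully on a $G$-equivariant conic bundle
$S\to\PP^1$ over $\Bbbk$, then $j(G)\le7200$.
\end{proposition}

\begin{proof}
Let $\bar G$ be the image of $G$ in $\Aut(\PP^1)$, and let
$\bar H\subset\bar G$ be the subgroup provided by Lemma~\ref{lemma:line}.
Being cyclic, $\bar H$ fixes a point of the base. The fiber over this point
has at most two irreducible components; let $L\cong\PP^1$ be one of them. The
stabilizer $H$ of $L$ in the preimage of $\bar H$ has index at most $2$ in
this preimage. So $H$ is subnormal in $G$, and
$$
[G:H]\le120|\bar G_p|^3,\qquad |H_p|\cdot|\bar G_p|\le|G_p|.
$$
Hence $j(G)\le120\,j(H)$. The kernel $F$ of $H\to\bar H$ acts faithfully on
the geometric generic fiber, which is a projective line. Thus one of
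Lemmas~\ref{lemma:tame} and~\ref{lemma:wild} applies, and $j(H)\le60$.
\end{proof}

\begin{corollary}\label{corollary:point-line-conic}
If a finite group $G\subset\PGL_3(\Bbbk)$ preserves a point, a line, or a
smooth conic in $\PP^2$, then $j(G)\le7200$.
\end{corollary}

\begin{proof}
The blow-up of a fixed point is an equivariant conic bundle. An invariant
line is a fixed point of the dual plane. On an invariant smooth conic $G$
acts faithfully, so Lemma~\ref{lemma:line} applies.
\end{proof}

\begin{remark}
In the case of Lemma~\ref{lemma:wild} one may have to give up the whole
cyclic group acting on the base. The maps $(t,y)\mapsto(\zeta t,y+at)$ with
$\zeta\in\FF_q^*$ and $a\in\FF_q$ form a group that induces $\FF_q^*$ on the
$t$-line, but has no non-trivial normal $p'$-subgroup. So intersecting the
conjugates of an abelian subgroup can shrink its image on the base, even if
this image is normal. This possibility seems to be overlooked in the proof of
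Lemma~9.2 in the arXiv version of~\cite{CS}.
\end{remark}

\section{Projective plane}\label{section:plane}

In this section we bound $j(G)$ for all finite subgroups of $\PGL_3(\Bbbk)$.

\medskip
\textbf{Counting unipotent elements.}
Let $E_{ab}$ denote the matrix units. Let $\TT\subset\PGL_3$ be the set of
transvections, that is, of conjugates of $1+E_{13}$, and let
$\UU\subset\PGL_3$ be the set of all unipotent elements. Consider the
one-dimensional tori
$$
D_1=\{\diag(1,\lambda,1)\},\qquad D_2=\{\diag(\lambda,1,\lambda^{-1})\}.
$$
The centralizer of $1+E_{13}$ in $\PGL_3$ consists of the upper triangular
elements with diagonal part in $D_1$, so $\dim\TT=8-4=4$. Every unipotent
element is unitriangular with respect to some flag, so $\dim\UU\le 3+3=6$.
For a finite group $G\subset\PGL_3(\Bbbk)$, let $t(G)$ be the largest order
of an intersection of $G$ with a conjugate of $D_1$ or~$D_2$.

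\begin{lemma}\label{lemma:count}
Let $G\subset\PGL_3(\Bbbk)$ be a finite group of order divisible by $p$. Then
$$
|G|\le t(G)\cdot|G\cap\TT|\cdot|G_p|
\qquad\text{or}\qquad
|G|\le 2\,t(G)\cdot|G\cap\UU|.
$$
\end{lemma}

\begin{proof}
Let $B\subset G$ be a group of upper triangular elements whose diagonal parts
all lie in $D_1$, or all lie in $D_2$. Then
\begin{equation}\label{eq:B}
|B|\le t(G)\cdot|B_p|.
\end{equation}
Indeed, taking the diagonal part is a homomorphism with kernel $B_p$ and
cyclic image. A generator of the image lifts to an element of $B$ of order
coprime to~$p$. This element is diagonalizable, hence conjugate to its
diagonal part, and so its order is at most $t(G)$.

If $G$ contains a transvection, then \eqref{eq:B} applies to its centralizer
$B$ in $G$, and $[G:B]\le|G\cap\TT|$. This gives the first inequality.

Otherwise every non-trivial unipotent element of $G$ has a single Jordan
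block, and so preserves a unique full flag. We may assume that $G$ contains
$u=1+E_{12}+E_{23}$. Let $B$ be the stabilizer in $G$ of the standard flag,
and let $b\in B$ have diagonal part $\diag(x,y,z)$. The commutator of $u$ and
$bub^{-1}$ is $1\pm(x/y-y/z)E_{13}$. It is not a transvection, so $x/y=y/z$.
Thus the diagonal parts lie in $D_2$, and \eqref{eq:B} applies. Each of the
$[G:B]$ flags in the orbit of the standard one is preserved by
$|B_p|-1\ge|B_p|/2$ non-trivial unipotent elements of $G$, and no such
element preserves two flags. This gives the second inequality.
\end{proof}

\medskip
\textbf{Dimension estimate.}
Consider a sequence of finite groups $G_i\subset\PGL_3(\Bbbk_i)$, where the
fields $\Bbbk_i$ are algebraically closed. Fix a non-principal ultrafilter on
the set of indices; limits and the words ``almost all'' will refer to it. The
ultraproduct $\KK$ of the fields $\Bbbk_i$ is an algebraically closed field,
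possibly of characteristic zero. The ultraproduct $\Gamma$ of the groups
$G_i$ is a subgroup of $\GG=\PGL_3(\KK)$.

Suppose that $\Gamma$ is Zariski dense in $\GG$; in particular,
$\lim|G_i|=\infty$. A constructible set $X\subset\GG^m$ is given by finitely
many equations and inequations. Choosing representatives of their
coefficients, we obtain sets $X_i\subset\PGL_3(\Bbbk_i)^m$, and any two
choices agree for almost all $i$. Put
$$
\delta(X)=\lim\frac{\log|X_i\cap G_i^m|}{\log|G_i|}\in\{-\infty\}\cup[0,m].
$$
Then $\delta(\GG)=1$, points have $\delta\le0$, and
$$
\delta(X\cup Y)=\max\{\delta(X),\delta(Y)\},\qquad
\delta(X\times Y)=\delta(X)+\delta(Y).
$$
Let $f\colon\GG^m\to\GG$ be either the first projection or a map
$(x_1,\ldots,x_m)\mapsto g_1x_1\cdots g_mx_m$ with
$g_1,\ldots,g_m\in\Gamma$. If $X$ and $Y$ are non-empty constructible sets
with $f(X)\subset Y$, then
\begin{equation}\label{eq:fibers}
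\delta(X)\le\delta(Y)+\sup_{y\in Y}\delta\big(X\cap f^{-1}(y)\big).
\end{equation}
Indeed, $f$ induces maps $X_i\cap G_i^m\to Y_i\cap G_i$ for almost all $i$.
It suffices to take $y=(y_i)$, where $y_i$ has the largest fiber.

\begin{lemma}[{cf. \cite[Theorem~4.2]{LP}, \cite{HW}}]
\label{lemma:dimension}
If $\Gamma$ is Zariski dense, then $\delta(X)\le\frac18\dim X$ for every
non-empty constructible set $X\subset\GG$.
\end{lemma}

\begin{proof}
Let $\alpha\in[\frac18,1]$ be the supremum of $\delta(X)/\dim X$ over the
irreducible closed sets $X\subset\GG$ of positive dimension. We claim that
\begin{equation}\label{eq:alpha}
\delta(Z)\le\alpha\dim Z
\end{equation}
for every non-empty constructible $Z\subset\GG^m$. For $m=1$, pass to the
components of the closure of $Z$. For $m>1$, split the image of $Z$ under the
first projection into the constructible sets $Y_d$ over which the fibers have
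dimension~$d$. By \eqref{eq:fibers} and induction, the part of $Z$ over $Y_d$
has $\delta\le\alpha\dim Y_d+\alpha d\le\alpha\dim Z$. This proves
\eqref{eq:alpha}, and it remains to show that $\alpha=\frac18$.

Let $X\subset\GG$ be irreducible and closed, of dimension $d>0$. For every
irreducible closed $Y\subsetneq\GG$ there is $g\in\Gamma$ with
$\dim\overline{YgX}>\dim Y$. Indeed, otherwise fix distinct $x,x'\in X$. Then
$Ygx=\overline{YgX}=Ygx'$ for all $g\in\Gamma$, so the closed subgroup
$\{h\mid Yh=Y\}$ contains all $\Gamma$-conjugates of $x'x^{-1}$. By density
it contains all its $\GG$-conjugates. As $\GG$ is simple, this subgroup
equals $\GG$, which contradicts $Y\ne\GG$.

Starting from $Y=\{1\}$, we thus find $g_1,\ldots,g_8\in\Gamma$ such that the
map
$$
X^8\to\GG,\qquad (x_1,\ldots,x_8)\mapsto g_1x_1\cdots g_8x_8,
$$
is dominant. Over a dense open set $V\subset\GG$ its fibers have dimension
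$8d-8$, and the preimage of $\GG\setminus V$ has dimension at most $8d-1$. By
\eqref{eq:fibers} and~\eqref{eq:alpha},
$$
8\delta(X)=\delta(X^8)\le\max\{1+\alpha(8d-8),\ \alpha(8d-1)\}
=8\alpha d-\varepsilon,
$$
where $\varepsilon=\min\{8\alpha-1,\alpha\}\ge0$. Since $d\le 8$, we get
$\delta(X)/d\le\alpha-\varepsilon/64$ for every~$X$. Hence $\varepsilon=0$,
that is, $\alpha=\frac18$.
\end{proof}

\medskip
\textbf{Finite subgroups.}
The next standard fact takes care of the case when $\Gamma$ is not dense.

\begin{lemma}\label{lemma:subgroups}
Over any algebraically closed field, a connected closed subgroup
$\HH\subsetneq\PGL_3$ preserves a point, a line, or a smooth conic.
\end{lemma}

\begin{proof}
Take a closed orbit of $\HH$ in $\PP^2$. If it is a curve, then it is smooth,
and it is rational because $\HH$ is a rational variety; so it is a line or a
conic. It remains to exclude a transitive action. In that case the radical of
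$\HH$ fixes a point by Borel's theorem and, being normal, fixes all points.
So $\HH$ is semisimple of dimension less than $8$, and thus has type $A_1$ or
$A_1\times A_1$. The stabilizer of a point is a parabolic subgroup of
codimension $2$, so the type is $A_1\times A_1$ and the stabilizer is a Borel
subgroup. The orbit map gives a bijective morphism
$\PP^1\times\PP^1\to\PP^2$. This is impossible, since any two plane curves
meet.
\end{proof}

\begin{proposition}\label{proposition:plane}
There is an absolute constant $J_1$ such that $j(G)\le J_1$ for every finite
group $G\subset\PGL_3(\Bbbk)$.
\end{proposition}

\begin{proof}
Otherwise there are algebraically closed fields $\Bbbk_i$ of characteristics
$p_i$ and finite groups $G_i\subset\PGL_3(\Bbbk_i)$ with $j(G_i)\ge i$, where
$j$ is taken with respect to~$p_i$. Put $N_i=|G_i|\ge i$. By
Theorem~\ref{theorem:Jordan}, $p_i$ divides $N_i$ for $i>J_0$. Form the
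ultraproduct $\Gamma\subset\GG$.

Suppose that $\Gamma$ is not dense. Applying Lemma~\ref{lemma:subgroups} to
the identity component of its closure, we find a finite $\Gamma$-invariant
set of points, lines, or smooth conics, say with $m\ge1$ elements. By
\L o\'s's theorem, almost every $G_i$ also permutes $m$ points, lines, or
smooth conics. Corollary~\ref{corollary:point-line-conic} applies to the
kernel of this permutation action. So $j(G_i)\le7200\cdot m!$ by
\eqref{eq:normal}, a contradiction.

Thus $\Gamma$ is dense. For each $i$ choose a conjugate of $D_1$ or $D_2$ on
which $t(G_i)$ is attained. The ultraproduct of these tori is a conjugate of
$D_1$ or $D_2$ in $\GG$. Apply Lemma~\ref{lemma:dimension} to this curve, to
$\TT$, and to $\UU$. For almost all $i$ we obtain
$$
t(G_i)\le N_i^{\frac18+\frac1{48}},\qquad
|G_i\cap\TT|\le N_i^{\frac48+\frac1{48}},\qquad
|G_i\cap\UU|\le N_i^{\frac68+\frac1{48}}.
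$$
Now Lemma~\ref{lemma:count} gives
$$
N_i\le N_i^{2/3}\cdot|(G_i)_{p_i}|\qquad\text{or}\qquad N_i\le2N_i^{11/12}.
$$
In the first case $j(G_i)\le1$, and in the second case $N_i\le2^{12}$. Both
are impossible for $i>2^{12}$.
\end{proof}

\section{Cremona group}\label{section:Cremona}

In this section we assemble the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Extending scalars, we may take $\Bbbk$ algebraically closed. Let
$G\subset\Bir(\PP^2_{\Bbbk})$ be a finite group, and let $S$ be a surface
provided by Theorem~\ref{theorem:MMP}.

In case~(i) we have $j(G)\le7200$ by
Proposition~\ref{proposition:conic-bundle}. In case~(ii) a subgroup of index
at most $2$ preserves each of the two rulings, so $j(G)\le14400$ by the same
proposition and~\eqref{eq:normal}. In case~(iii) the kernel of the action of
$G$ on the set of $(-1)$-curves has index at most $240!$. It preserves every
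exceptional curve of the blow-up, and so acts faithfully on $\PP^2$. Hence
$j(G)\le240!\cdot J_1$ by Proposition~\ref{proposition:plane}
and~\eqref{eq:normal}.

Thus $j$ is bounded by $c=\max\{14400,\ 240!\cdot J_1\}$ on all finite
subgroups of $\Bir(\PP^2_{\Bbbk})$. By Lemma~\ref{lemma:subnormal}, the
theorem holds with $J=c^3$, and the subgroup $A$ can even be chosen
characteristic.
\end{proof}

\section{Conclusion}\label{section:conclusion}

We close with two comments on the scope of the argument.

\medskip
\textbf{Constants.}
The exponent $3$ is optimal, as the groups $\PGL_2(\FF_q)$ show. Our proof
gives no numerical value for $J$, because
Proposition~\ref{proposition:plane} is proved by contradiction; all other
steps are effective. For odd $p$ the best constants are found
in~\cite{CS-odd}, where the case $p=2$ is left open.

\medskip
\textbf{Other surfaces.}
The paper \cite{CS} also treats non-rational surfaces, and we have not
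reproved those results. Proposition~\ref{proposition:conic-bundle} uses a
fixed point on the base of the conic bundle. Non-trivial translations of an
elliptic curve $E$ have no fixed points, and indeed $\Bir(E\times\PP^1)$ is
not $p$-Jordan over an algebraically closed field,
see~\cite[Theorem~1.7]{CS}.

\end{document}
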